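\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Remarks}[Theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\p}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\DD}{{\mathbf D}}
\newcommand{\pD}{{}^{\mathfrak p}\!D}
\newcommand{\ptau}{{}^{\mathfrak p}\tau}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\RHom}{R\mathcal Hom}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\begin{abstract}
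By theorems of Barth and Ogus, an $n$-dimensional local complete intersection $X\subset\p^N$ has the rational cohomology of $\p^N$ in degrees up to $2n-N$. We prove that in this whole range every Cohen--Macaulay variety has the same Hodge numbers $h^{0,q}$ and $h^{1,q}$ as $\p^N$. In particular, $H^q(X,\O_X)=0$ for $0<q\leq 2n-N$ when $X$ has rational singularities. A local version bounds the depth of Du Bois singularities of small embedding codimension. We also show that the top weight part of Barth's theorem holds for every irreducible variety.
\end{abstract}

\title[Barth's theorem for Cohen--Macaulay varieties]{On Barth's theorem for Cohen--Macaulay varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $X\subset\p^N$ be a complex projective variety of pure dimension $n$ and codimension $c$. When $X$ is smooth, Barth \cite{Ba} proved that the restriction $H^i(\p^N,\Q)\to H^i(X,\Q)$ is bijective for $i\leq 2n-N$. We call these degrees the {\it Barth range}. It follows that $H^q(X,\O_X)=0$ for $0<q\leq 2n-N$. Ogus \cite{Og} extended the statement on rational cohomology to local complete intersections. This paper deals with the problem of extending Barth's theorem, with no loss in the range, to more general singularities. The first cases of interest are rational and Cohen--Macaulay singularities.

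Two kinds of results are available. The first kind measures how far $X$ is from being a local complete intersection and shortens the range accordingly; see \cite{AB} for a recent form. The second kind, due to Faltings \cite{Fa}, Huneke--Lyubeznik \cite{HL} and Lyubeznik \cite{Ly2}, reaches degrees of about $N/c$ for arbitrary varieties and about $2N/c$ for normal ones. If $N=3c$, say, these are boundedly many degrees, whereas the Barth range goes up to $c$. Cohen--Macaulay varieties are better understood in positive characteristic. There \cite{PS, HS, Fa} together show that Frobenius is nilpotent on $H^q(X,\O_X)$ for $0<q\leq 2n-N$; see also \cite{Sp}. To draw a conclusion over $\C$ from this, one would need an ordinarity statement such as the one conjectured in \cite{MS}.

We solve the problem for the structure sheaf of varieties with rational singularities, and more generally of Cohen--Macaulay Du Bois varieties: {\it the vanishing $H^q(X,\O_X)=0$ holds for all $0<q\leq 2n-N$}, see Corollary~\ref{rational}. This comes from a stronger statement, valid for {\it every} Cohen--Macaulay variety. In the Barth range, restriction from $\p^N$ is bijective on both pieces $\Gr_F^0$ and $\Gr_F^1$ of the Hodge filtration, and it is bijective on the whole cohomology when the degree is at most four, see Corollary~\ref{CM}. These are cases of Theorem~\ref{main}, whose two extreme cases are the theorem of Barth and Ogus and, with rational coefficients, the known bound for arbitrary varieties.

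Some restriction on the Hodge index is unavoidable, since a determinantal variety violates Barth's theorem on $\Gr_F^3H^7$. Our results leave undecided the piece $\Gr_F^2$ and the degrees five and six. On the other hand, the part of top weight obeys Barth's theorem for every irreducible variety, see Theorem~\ref{weight}.

The proof combines the reduction to the diagonal, used by Deligne and Fulton--Lazarsfeld \cite{FL}, with the Hodge-theoretic description of depth given by Chen--Dirks--Olano \cite{CDO}. Hyperplane theorems for separate Hodge pieces, under related hypotheses, are due to Park--Popa \cite{PP} and Burke \cite{Bu}. The additional point here concerns the complex which measures the failure of the constant sheaf to be perverse. In low degrees, all its tensor powers compute the same local cohomology, while the Hodge index is additive under tensor products. This is why the Cohen--Macaulay condition, which involves only functions, controls $\Gr_F^1$ as well.

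\section{Preliminaries}

\begin{enumerate}
\item[$(*)$] {\it Conventions and classes of singularities}
\end{enumerate}

A {\it variety} is a reduced quasi-projective scheme over $\C$ of pure positive dimension, possibly reducible. Points are closed points. Cohomology has rational coefficients unless a sheaf is indicated. For a mixed Hodge structure $H$, we write $\Gr_F^pH$ for the graded pieces of the decreasing Hodge filtration on $H\otimes\C$. The functors $\Gr_F^p$ are exact.

Let $Y$ be a variety of dimension $m$. We denote its Du Bois complexes by $\DB^p_Y$. If $Y$ is projective, then $\Gr_F^pH^{p+q}(Y)\simeq H^q(Y,\DB_Y^p)$, see \cite{DB}, and $h^{p,q}$ is the dimension of this space. One calls $Y$ {\it Du Bois} if $\O_Y\to\DB_Y^0$ is an isomorphism. We abbreviate Cohen--Macaulay to CM and local complete intersection to LCI. Rational singularities are CM and Du Bois \cite{Ko}, and log canonical singularities are Du Bois \cite{KK}.

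Let $\omega_Y^\bullet$ be the dualizing complex, normalized so that it is $\omega_Y[m]$ when $Y$ is CM. For a bounded coherent complex $G$, the inequality $\depth G\geq e$ means that $\RHom(G,\omega_Y^\bullet)$ has no cohomology in degrees $>-e$. Given an integer $r\geq0$, we say that $Y$ satisfies $(C_r)$ if
$$\depth\DB_Y^p\geq m-p\qquad\text{for } 0\leq p<r.$$
These conditions are studied in \cite{CDO}. Condition $(C_0)$ is empty. By \cite[Theorem~3.3]{KS}, the map $\RHom(\DB_Y^0,\omega_Y^\bullet)\to\omega_Y^\bullet$ is injective on cohomology sheaves. Hence {\it every CM variety satisfies $(C_1)$}.

\begin{enumerate}
\item[$(**)$] {\it Facts on mixed Hodge modules}
\end{enumerate}

We work in Saito's bounded derived category of mixed Hodge modules on $Y$, see \cite{Sa2}. Its unit object is written $\Q_Y$ and its duality $\DD$. Its natural $t$-structure corresponds to the perverse one, and we use the notation $\pD^{\geq a}$, $\ptau_{<a}$, and so on. By contrast, $\cH^j$ always denotes an ordinary cohomology sheaf. For a point $y$ with inclusion $i_y$, we call $i_y^*K$ the {\it stalk} and $i_y^!K$ the {\it costalk} of $K$. Thus $H^t_y(Y)=H^t(i_y^!\Q_Y)$.

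We use the following standard properties, see \cite{BBD} and \cite[Section~4]{Sa2}. Objects of $\pD^{\leq a}$ have stalks in degrees $\leq a$. Objects of $\pD^{\geq a}$ have costalks in degrees $\geq a$ and stalks in degrees $\geq a-m$. The object $\Q_Y$ and its perverse truncations have weights $\leq0$. If $K$ has weights $\leq 0$, then $H^j(i_y^*K)$ has weights $\leq j$.

Define the {\it Hodge index} of $K$ by
$$\nu(K)=\inf\{p\mid \Gr_F^pH^j(i_y^*K)\neq0\text{ for some } j \text{ and some } y\in Y\}.$$
The K\"unneth formula for stalks gives
\begin{equation}\label{additive}
\nu(K\otimes K')\geq\nu(K)+\nu(K').
\end{equation}

For a mixed Hodge module $M$, let $p(M)$ be the least $p$ with $F_pM\neq0$, where we use right $\mathcal D$-modules. The coherent complexes $\Gr^F_p\DR(M)$ live in degrees $\leq0$. They vanish for $p<p(M)$, and for $p=p(M)$ one gets a nonzero sheaf placed in degree $0$. For a complex $M$, let $p(M)$ be the minimum of these numbers over its cohomology modules. By \cite[Lemma~2.10]{CDO}, one has $p(M)=\min_y p(i_y^!M)$. Since $i_y^!\DD K$ is dual to $i_y^*K$, this says that
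\begin{equation}\label{nu}
\nu(K)=p(\DD K).
\end{equation}
In particular, {\it perverse truncation does not decrease $\nu$}.

One also has $p(i_y^*M)\geq p(M)$. Indeed, embed $Y$ locally in an affine space and restrict to coordinate hyperplanes one at a time. Each restriction is the cone of ${\rm can}:\psi_1M\to\phi_1M$, see \cite[2.24]{Sa2}. Both terms are subquotients of $M$ with the induced filtration, whose indices are raised by one in the case of $\psi_1$, see \cite[5.1.3]{Sa1}. So the lowest index cannot drop. Dually,
\begin{equation}\label{costalk}
\nu(i_y^!K)\geq\nu(K).
\end{equation}

Finally, $\DB_Y^p[-p]\simeq\Gr^F_{-p}\DR(\Q_Y)$ by \cite[Theorem~0.2]{Sa3}. Since $\Gr^F\DR$ is compatible with duality \cite[2.4.3]{Sa1}, we get
\begin{equation}\label{dualDB}
\Gr_p^F\DR(\DD\Q_Y)\simeq\RHom(\DB_Y^p,\omega_Y^\bullet)[p].
\end{equation}

The next lemma is the description of depth mentioned in the Introduction. We include the short proof.

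\begin{Lemma}{\rm (cf. \cite{CDO})}\label{depth}
For integers $e$ and $r\geq 0$, the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\depth\DB_Y^p\geq e-p$ for $0\leq p<r$;
\item[{\rm (ii)}] $\nu(\ptau_{<e}\Q_Y)\geq r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $M=\DD(\ptau_{<e}\Q_Y)=\ptau_{>-e}\DD\Q_Y$. By \eqref{nu}, condition (ii) means that $p(M)\geq r$. Note that $p(M)\geq\nu(\Q_Y)=0$.

The complexes $\Gr_p^F\DR(\ptau_{\leq-e}\DD\Q_Y)$ live in degrees $\leq-e$. So, by \eqref{dualDB}, condition (i) means that $\Gr_p^F\DR(M)$ has no cohomology in degrees $>-e$ for $0\leq p<r$. This complex is zero for $p<p(M)$. For $p=p(M)$, its $l$-th cohomology sheaf is the piece $F_p$ of the $l$-th cohomology module of $M$, and this is nonzero for some $l>-e$. The equivalence follows.
\end{proof}

If $Y$ is an LCI, then $\Q_Y[m]$ is perverse, so $Y$ satisfies $(C_r)$ for every $r$.

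\section{Singularities of small embedding codimension}

In this section $Y$ is a closed subvariety of dimension $m$ of a smooth variety of dimension $s=m+c$, where $c\geq1$. We set $\Phi=\ptau_{<m}\Q_Y$ and $P=\ptau_{\geq m}\Q_Y$, so that there is a distinguished triangle
\begin{equation}\label{triangle}
\Phi\xrightarrow{\ \varepsilon\ }\Q_Y\longrightarrow P\longrightarrow\Phi[1].
\end{equation}
For $k\geq1$ put
$$t_k=s-k(c-1)-2.$$
This sequence is non-increasing, with $t_1=m-1$ and $t_2=m-c$. The embedding is used only through the following estimate.

\begin{Lemma}\label{diagonal}
If $K\in\pD^{\geq a}$ and $K'\in\pD^{\geq b}$ on $Y$, then $K\otimes K'\in\pD^{\geq a+b-s}$.
\end{Lemma}

\begin{proof}
The external product $K\boxtimes K'$ lies in $\pD^{\geq a+b}$, by \cite[4.2.8]{BBD}. Its restriction to the diagonal is $K\otimes K'$. Locally, the diagonal is cut out in $Y\times Y$ by $s$ functions. Restriction to the zero locus of one function sends $\pD^{\geq e}$ to $\pD^{\geq e-1}$, by \cite[4.1.10]{BBD}.
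\end{proof}

We apply this to the tower $\cdots\to\Phi^{\otimes2}\to\Phi\to\Q_Y$, formed in the same way as an Adams resolution in homotopy theory.

\begin{Proposition}\label{tower}
Let $y\in Y$.
\begin{enumerate}
\item For $k\geq1$ and $t\leq t_k$, the morphism $\varepsilon^{\otimes k}$ induces an isomorphism of mixed Hodge structures $H^t(i_y^!\Phi^{\otimes k})\simeq H^t_y(Y)$.
\item One has $H^j(i_y^*\Phi)=0$ for $j\leq0$, and $\nu(\Phi)\geq0$.
\item If $H^j(i_y^*\Phi)$ is nonzero and its pieces $\Gr_F^p$ vanish for all $p<r$, then $j\geq2r+1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $K\in\pD^{\geq a}$. Lemma~\ref{diagonal} gives $P\otimes K\in\pD^{\geq a-c}$. Since $c\geq1$, the triangle
$$(P\otimes K)[-1]\to\Phi\otimes K\to K\to P\otimes K$$
shows that $\Phi\otimes K\in\pD^{\geq a-(c-1)}$. By induction on $l$,
$$\Phi^{\otimes l}\otimes P\in\pD^{\geq m-l(c-1)}.$$
This object is the cone of $\Phi^{\otimes(l+1)}\to\Phi^{\otimes l}$. By the octahedral axiom, the cone of $\varepsilon^{\otimes k}$ is an iterated extension of these objects for $0\leq l\leq k-1$. As $m-(k-1)(c-1)=t_k+1$, that cone lies in $\pD^{\geq t_k+1}$. Its costalk at $y$ therefore vanishes in degrees $\leq t_k$, which proves (1).

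The stalks of $P$ live in degrees $\geq0$. So \eqref{triangle} shows that $\cH^j\Phi=0$ for $j<0$, and that $\cH^0\Phi$ is a subsheaf of $\Q_Y$. This subsheaf vanishes on the smooth locus, which is dense, and hence it is zero. Moreover $\nu(\Phi)\geq\nu(\Q_Y)=0$. This proves (2).

For $j\geq1$, the group $H^j(i_y^*\Phi)$ is a quotient of $H^{j-1}(i_y^*P)$, so its weights are at most $j-1$. Under the hypothesis of (3), every Hodge type $(p,q)$ occurring in its weight graded pieces has $p\geq r$. Hodge symmetry gives $q\geq r$ too. Thus $2r\leq j-1$.
\end{proof}

We can now prove the local form of the main result. It imposes no condition at the point $y$ itself.

\begin{Theorem}\label{local}
Let $y\in Y$ and assume that $Y\setminus\{y\}$ satisfies $(C_r)$. Let $k\geq2$ and $t\leq s-k(c-1)-2$. Then:
\begin{enumerate}
\item $\Gr_F^pH^t_y(Y)=0$ for $p<kr$;
\item $H^t_y(Y)=0$ if $t<k(2r+1)$.
\end{enumerate}
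\end{Theorem}

\begin{proof}
Let $j:Y\setminus\{y\}\to Y$ be the inclusion. Put
$$A=i_y^*\Phi,\qquad B_l=i_y^!\,j_!j^*\Phi^{\otimes l}\quad(l\geq1).$$
Apply $i_y^!$ to the triangle $j_!j^*\Phi^{\otimes l}\to\Phi^{\otimes l}\to i_{y*}A^{\otimes l}$. By Proposition~\ref{tower}~(1), we obtain exact sequences of mixed Hodge structures
\begin{equation}\label{sequence}
H^t(B_l)\to H^t_y(Y)\to H^t(A^{\otimes l})\to H^{t+1}(B_l)\qquad(t\leq t_l).
\end{equation}

We first bound $B_l$. Lemma~\ref{depth} gives $\nu(j^*\Phi)\geq r$. By Proposition~\ref{tower}~(3), the stalks of $j^*\Phi$ then live in degrees $\geq2r+1$. So $j_!j^*\Phi^{\otimes l}$ has stalks in degrees $\geq l(2r+1)$, and by \eqref{additive} its Hodge index is at least $lr$. Using \eqref{costalk} and the left exactness of sections with support, we find
\begin{equation}\label{B}
\nu(B_l)\geq lr,\qquad H^t(B_l)=0\ \text{ for } t<l(2r+1).
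\end{equation}

Next we claim that
\begin{equation}\label{A}
\Gr_F^pH^t(A)=0\qquad\text{for } p<r \text{ and } t\leq t_2.
\end{equation}
Suppose not, and choose a counterexample $(p,t)$ with $t$ minimal. From \eqref{sequence} and \eqref{B}, used with $l=1$ and with $l=2$, we get
$$0\neq\Gr_F^pH^t(A)\simeq\Gr_F^pH^t_y(Y)\simeq\Gr_F^pH^t(A\otimes A).$$
Hence we can write $p=p'+p''$ and $t=t'+t''$ with both $\Gr_F^{p'}H^{t'}(A)$ and $\Gr_F^{p''}H^{t''}(A)$ nonzero. Proposition~\ref{tower}~(2) gives $p''\geq0$ and $t''\geq1$. So $p'<r$ and $t'<t$, against the choice of $t$. This proves \eqref{A}.

Now let $k\geq2$ and $t\leq t_k$. The group $H^t(A^{\otimes k})$ is the direct sum of the products
$$H^{a_1}(A)\otimes\cdots\otimes H^{a_k}(A),\qquad a_1+\cdots+a_k=t,\quad a_1,\dots,a_k\geq1.$$
Each factor has degree at most $t_2$. By \eqref{A}, its pieces $\Gr_F^p$ vanish for $p<r$. By Proposition~\ref{tower}~(3), it is zero unless its degree is at least $2r+1$. Therefore $\Gr_F^pH^t(A^{\otimes k})=0$ for $p<kr$, and $H^t(A^{\otimes k})=0$ if $t<k(2r+1)$. Both assertions now follow from \eqref{sequence} and \eqref{B} with $l=k$.
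\end{proof}

\begin{Corollary}\label{DBdepth}
Assume that $Y$ is Du Bois, for instance log canonical, and that $Y\setminus\{y\}$ is CM. Then:
\begin{enumerate}
\item $\depth\O_{Y,y}\geq m-c+1$;
\item if $\omega_Y=\cH^{-m}\omega_Y^\bullet$ is invertible and $m\geq2c$, then $Y$ is Gorenstein.
\end{enumerate}
\end{Corollary}

\begin{proof}
Put $\Psi=\ptau_{\leq m-c}\Q_Y$. It is a truncation of $\Phi$, so $\nu(\Psi)\geq0$ and $\nu(j^*\Psi)\geq1$. Applying $i_y^!$ to the triangle $j_!j^*\Psi\to\Psi\to i_{y*}i_y^*\Psi$ and using \eqref{costalk}, we obtain
$$\Gr_F^0H^t(i_y^*\Psi)\simeq\Gr_F^0H^t(i_y^!\Psi)\qquad\text{for all } t.$$
The left side vanishes for $t>m-c$. For $t\leq m-c$ the right side equals $\Gr_F^0H^t_y(Y)$, which is zero by Theorem~\ref{local} with $r=1$ and $k=2$. Thus $\nu(\Psi)\geq1$, and Lemma~\ref{depth} with $e=m-c+1$ gives (1).

For (2) we use duality, as in \cite{HO}. We must show that $\cH^{-t}\omega_Y^\bullet=0$ for $t<m$. For $t\leq m-c$ this is (1). All these sheaves are supported at $y$, and $R\Gamma_y(\omega_Y^\bullet)$ is concentrated in degree $0$. So the triangle $\omega_Y[m]\to\omega_Y^\bullet\to\tau_{>-m}\omega_Y^\bullet$ embeds $\cH^{-t}\omega_Y^\bullet$ in $H_y^{m+1-t}(\omega_Y)$ for $0<t<m$. When $t>m-c$ we have $m+1-t\leq c\leq m-c$, and this group vanishes by (1).
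\end{proof}

\begin{Remark}
The bound in (1) is attained by two transversal $c$-planes in $\C^{2c}$.
\end{Remark}

\section{Cohen--Macaulay projective varieties}

From now on $X\subset\p^N$ is a closed subvariety of dimension $n$ and codimension $c\geq1$, and $h$ is the hyperplane class. We denote the restriction map by
$$\rho^i:H^i(\p^N)\to H^i(X).$$

\begin{Theorem}\label{main}
Assume that $X$ satisfies $(C_r)$. Let $k\geq2$ and
$$i\leq N-k(c-1)-2.$$
Then:
\begin{enumerate}
\item $\rho^i$ is bijective on $\Gr_F^p$ for every $p<kr$;
\item $\rho^i$ is bijective if $i\leq k(2r+1)-2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $Y\subset\C^{N+1}$ be the affine cone over $X$, and let $\pi:U=Y\setminus\{0\}\to X$ be the projection. Since $\pi$ is smooth of relative dimension one,
$$\ptau_{<n+1}\Q_U\simeq\pi^*(\ptau_{<n}\Q_X).$$
The Hodge index is computed on stalks, so $U$ satisfies $(C_r)$ by Lemma~\ref{depth}. As $Y$ is contractible, $H_0^{i+1}(Y)$ is the reduced cohomology $\widetilde H^i(U)$. Theorem~\ref{local}, with $s=N+1$ and $t=i+1$, shows that in the stated range $\Gr_F^p\widetilde H^i(U)=0$ for $p<kr$, and $\widetilde H^i(U)=0$ if $i\leq k(2r+1)-2$.

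The map $\rho^i$ is injective because $i\leq 2n$. Let $E^i$ be its cokernel. The Gysin sequence of the $\C^*$-bundle $\pi$ gives exact sequences of mixed Hodge structures
$$E^{i-2}(-1)\xrightarrow{\ h\ }E^i\longrightarrow\widetilde H^i(U).$$
Since $\Gr_F^p(E^{i-2}(-1))=\Gr_F^{p-1}E^{i-2}$, both assertions follow by induction on $i$.
\end{proof}

For $k=2$ the range in the theorem is $i\leq N-2c=2n-N$, which is the Barth range. Taking $r=1$ we obtain:

\begin{Corollary}\label{CM}
Let $X\subset\p^N$ be a CM variety. Then $\rho^i$ is bijective on $\Gr_F^0$ and on $\Gr_F^1$ for all $i\leq2n-N$. In other words,
$$H^q(X,\DB_X^p)\simeq H^q(\p^N,\Omega^p_{\p^N})\qquad\text{for } p\leq1 \text{ and } p+q\leq2n-N.$$
Moreover, $\rho^i$ is bijective for $i\leq\min\{4,\,2n-N\}$.
\end{Corollary}

\begin{Corollary}\label{rational}
If $X\subset\p^N$ is CM and Du Bois, then
$$H^q(X,\O_X)=0\qquad\text{for } 0<q\leq2n-N.$$
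This applies when $X$ has rational singularities. In that case, a resolution of $X$ has no nonzero holomorphic $q$-forms for $0<q\leq2n-N$.
\end{Corollary}

\begin{proof}
The first assertion is the case $p=0$ of Corollary~\ref{CM}. If $X$ has rational singularities and $\widetilde X$ is a resolution, then $H^q(\widetilde X,\O_{\widetilde X})=H^q(X,\O_X)$. Hodge symmetry on $\widetilde X$ gives the last assertion.
\end{proof}

\begin{Remark}
If $X$ is an LCI, we may take $k=2$ and $r$ arbitrarily large, and Theorem~\ref{main} becomes the theorem of Barth and Ogus. For $r=0$ and $k=i+2$, it says that $\rho^i$ is bijective for $i\leq N/c-2$ whatever the singularities are. This is the known bound for arbitrary varieties, see \cite{Fa, Ly2}. For CM varieties, the best choice of $k$ makes $\rho^i$ bijective up to about $3N/(c+2)$, to be compared with about $2N/c$ for normal varieties in \cite{HL, Ly2}. The results of \cite{Ly2} also cover torsion coefficients and positive characteristic, which ours do not.
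\end{Remark}

\section{CM versus LCI varieties}

We first check that CM varieties do not satisfy Barth's theorem in full. The computation is the classical one for Stiefel manifolds; cf.\ \cite{BS} for its use in counting the equations of determinantal varieties.

\begin{Proposition}\label{example}
Let $X\subset\p^{11}$ be the variety of $3\times4$ matrices of rank at most two. It has rational singularities and $2n-N=7$, but $H^7(X)\simeq\Q(-3)$.
\end{Proposition}

\begin{proof}
It is well known that $X$ has dimension $9$ and rational singularities. Let $Y\subset\C^{12}$ be its cone, and put $U=Y\setminus\{0\}$ and $V=\C^{12}\setminus Y$. Choosing the rows one after another exhibits $V$ as an iterated bundle with fibers $\C^4\setminus\C^a$, for $a=0,1,2$. So $H^j(V)=0$ for $j>15$ and $H^{15}(V)=\Q(-9)$. By Poincar\'e duality, $H^j_c(V)=0$ for $j<9$ and $H_c^9(V)=\Q(-3)$. For $i\leq7$ we have
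$$\widetilde H^i(U)\simeq H_0^{i+1}(Y)\simeq H_c^{i+1}(Y)\simeq H_c^{i+2}(V).$$
The Gysin sequence now shows that $\rho^i$ is bijective for $i\leq6$. Since $h^4\neq0$, it also gives $H^7(X)\simeq H^7(U)\simeq\Q(-3)$.
\end{proof}

The class just found has degree $7$ and weight $6$. A drop in weight occurs in every failure of Barth's theorem. To see this we adapt Hartshorne's proof of the smooth case \cite{Ha}.

\begin{Theorem}\label{weight}
Let $X\subset\p^N$ be irreducible, with arbitrary singularities. Then
$$H^i(X)=\rho^i(H^i(\p^N))\oplus W_{i-1}H^i(X)\qquad\text{for } i\leq2n-N.$$
\end{Theorem}

\begin{proof}
The sum is direct because $\rho^i$ is a morphism of mixed Hodge structures and $H^i(\p^N)$ is pure of weight $i$.

Let $f:\widetilde X\to X$ be a resolution and let $u\in H^i(X)$. Subscripts $1$ and $2$ will denote pull-backs to $\widetilde X\times\widetilde X$ through the two projections. The class of the diagonal of $\p^N$ pulls back to $\gamma=\sum_a h_1^ah_2^{N-a}$. Thus $\gamma$ comes from cohomology with support in $Z=\widetilde X\times_X\widetilde X$. The class $u_1-u_2$ restricts to zero on $Z$, so $u_1\gamma=u_2\gamma$. Pushing forward by the first projection, we get
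$$\deg(X)\,f^*(h^cu)=
\begin{cases}
\big(\int_Xu\,h^{n-l}\big)\,f^*(h^{c+l})&\text{if } i=2l,\\
0&\text{if } i \text{ is odd}.
\end{cases}$$
After subtracting from $u$ an element of the image of $\rho^i$, we may therefore assume that $f^*(h^cu)=0$.

By the decomposition theorem \cite[6.2.5]{BBD}, $f^*$ factors as
$$H^*(X)\to IH^*(X)\hookrightarrow H^*(\widetilde X),$$
and both maps commute with multiplication by $h$. Since $i+c\leq n$, the hard Lefschetz theorem \cite[6.2.10]{BBD} shows that $h^c$ is injective on $IH^i(X)$. Hence $f^*u=0$. The kernel of $f^*$ on $H^i(X)$ is $W_{i-1}H^i(X)$, by \cite[8.2.5]{De}.
\end{proof}

\begin{Corollary}
If $X\subset\p^N$ is irreducible and $2n\geq N+2$, then every line bundle on $X$ is numerically equivalent to a rational multiple of $\O_X(1)$.
\end{Corollary}

\begin{proof}
A class in $W_1H^2(X)$ pulls back to zero on the normalization of every curve in $X$.
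\end{proof}

For normal $X$ this also follows from \cite{Ly2}.

\begin{Remarks}
\begin{enumerate}
\item The range in Corollaries~\ref{CM} and~\ref{rational} is optimal, already for smooth varieties. An abelian surface in $\p^4$ has $2n-N=0$ and $h^{0,1}=2$. The Segre threefold $\p^1\times\p^2\subset\p^5$ has $2n-N=1$ and $h^{1,1}=2$.

\item The CM hypothesis cannot be dropped from these corollaries. Following \cite{Ly1}, let $X\subset\p^{3c-1}$ be the union of three general linear spaces of codimension $c\geq2$. They meet pairwise and have no common point, so $H^1(X,\O_X)=\C$. Here $2n-N=c-1\geq1$, and $X$ is Du Bois, being a union of coordinate subspaces.

\item For CM varieties, Theorem~\ref{main} with $k=3$ shows that $\rho^i$ is bijective for $i\leq\min\{7,\,N-3c+1\}$. In Proposition~\ref{example} we have $N-3c+1=6$ and $\rho^7$ is not bijective, so the bound $N-3c+1$ cannot be raised.

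\item The same case of Theorem~\ref{main} covers $\Gr_F^2$ for $i\leq N-3c+1$. We do not know whether, for CM varieties, $\rho^i$ is bijective on $\Gr_F^2$ in the rest of the Barth range, nor whether $\rho^5$ and $\rho^6$ are bijective there.
\end{enumerate}
\end{Remarks}

\begin{thebibliography}{BBD}

\bibitem[AB]{AB} {\sc S.~I. Arkhipov, M.~V. Bondarko}, {\it Some \'etale Lefschetz and Barth-type theorems in arbitrary characteristic}, arXiv:2507.06816.

\bibitem[Ba]{Ba} {\sc W. Barth}, {\it Transplanting cohomology classes in complex-projective space}, Amer. J. Math. {\bf 92} (1970), 951--967.

\bibitem[BBD]{BBD} {\sc A. Beilinson, J. Bernstein, P. Deligne}, {\it Faisceaux pervers}, Ast\'erisque {\bf 100} (1982).

\bibitem[BS]{BS} {\sc W. Bruns, R. Schw\"anzl}, {\it The number of equations defining a determinantal variety}, Bull. London Math. Soc. {\bf 22} (1990), 439--445.

\bibitem[Bu]{Bu} {\sc A. Burke}, {\it The dual complex and RC-invariant functors}, arXiv:2610.30608.

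\bibitem[CDO]{CDO} {\sc Q. Chen, B. Dirks, S. Olano}, {\it Partial cohomologically complete intersections via Hodge theory}, arXiv:2511.03042.

\bibitem[De]{De} {\sc P. Deligne}, {\it Th\'eorie de Hodge III}, Publ. Math. IH\'ES {\bf 44} (1974), 5--77.

\bibitem[DB]{DB} {\sc Ph. Du Bois}, {\it Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France {\bf 109} (1981), 41--81.

\bibitem[Fa]{Fa} {\sc G. Faltings}, {\it \"Uber lokale Kohomologiegruppen hoher Ordnung}, J. Reine Angew. Math. {\bf 313} (1980), 43--51.

\bibitem[FL]{FL} {\sc W. Fulton, R. Lazarsfeld}, {\it Connectivity and its applications in algebraic geometry}, Lecture Notes in Math. {\bf 862}, Springer, 1981, 26--92.

\bibitem[Ha]{Ha} {\sc R. Hartshorne}, {\it Varieties of small codimension in projective space}, Bull. Amer. Math. Soc. {\bf 80} (1974), 1017--1032.

\bibitem[HO]{HO} {\sc R. Hartshorne, A. Ogus}, {\it On the factoriality of local rings of small embedding codimension}, Comm. Algebra {\bf 1} (1974), 415--437.

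\bibitem[HS]{HS} {\sc R. Hartshorne, R. Speiser}, {\it Local cohomological dimension in characteristic $p$}, Ann. of Math. {\bf 105} (1977), 45--79.

\bibitem[HL]{HL} {\sc C. Huneke, G. Lyubeznik}, {\it On the vanishing of local cohomology modules}, Invent. Math. {\bf 102} (1990), 73--93.

\bibitem[KK]{KK} {\sc J. Koll\'ar, S. Kov\'acs}, {\it Log canonical singularities are Du Bois}, J. Amer. Math. Soc. {\bf 23} (2010), 791--813.

\bibitem[Ko]{Ko} {\sc S. Kov\'acs}, {\it Rational, log canonical, Du Bois singularities: on the conjectures of Koll\'ar and Steenbrink}, Compositio Math. {\bf 118} (1999), 123--133.

\bibitem[KS]{KS} {\sc S. Kov\'acs, K. Schwede}, {\it Du Bois singularities deform}, Adv. Stud. Pure Math. {\bf 70} (2016), 49--65.

\bibitem[Ly1]{Ly1} {\sc G. Lyubeznik}, {\it Some algebraic sets of high local cohomological dimension in projective space}, Proc. Amer. Math. Soc. {\bf 95} (1985), 9--10.

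\bibitem[Ly2]{Ly2} {\sc G. Lyubeznik}, {\it \'Etale cohomological dimension of algebraic varieties}, Ann. of Math. {\bf 137} (1993), 71--128.

\bibitem[MS]{MS} {\sc M. Musta\c t\u a, V. Srinivas}, {\it Ordinary varieties and the comparison between multiplier ideals and test ideals}, Nagoya Math. J. {\bf 204} (2011), 125--157.

\bibitem[Og]{Og} {\sc A. Ogus}, {\it Local cohomological dimension of algebraic varieties}, Ann. of Math. {\bf 98} (1973), 327--365.

\bibitem[PP]{PP} {\sc S.~G. Park, M. Popa}, {\it Hodge symmetry and Lefschetz theorems for singular varieties}, arXiv:2410.15638.

\bibitem[PS]{PS} {\sc C. Peskine, L. Szpiro}, {\it Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES {\bf 42} (1973), 47--119.

\bibitem[Sa1]{Sa1} {\sc M. Saito}, {\it Modules de Hodge polarisables}, Publ. RIMS {\bf 24} (1988), 849--995.

\bibitem[Sa2]{Sa2} {\sc M. Saito}, {\it Mixed Hodge modules}, Publ. RIMS {\bf 26} (1990), 221--333.

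\bibitem[Sa3]{Sa3} {\sc M. Saito}, {\it Mixed Hodge complexes on algebraic varieties}, Math. Ann. {\bf 316} (2000), 283--331.

\bibitem[Sp]{Sp} {\sc R. Speiser}, {\it Projective varieties of low codimension in characteristic $p>0$}, Trans. Amer. Math. Soc. {\bf 240} (1978), 329--343.

\end{thebibliography}

\end{document}
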